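\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\delbar}{\bar{\partial}}

\title{On Hodge, Betti and Chern numbers via elliptic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

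\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stelzig's theorem that the classical linear relations and congruences between Hodge, Betti and Chern numbers of compact complex manifolds are the only ones. It consists of two elementary inductions and a calculation by hand for Hopf manifolds, Calabi--Eckmann manifolds and one further threefold. The same method recovers his description of the bimeromorphically and the topologically invariant combinations.
\end{abstract}

\section*{Introduction}

Kotschick and Schreieder \cite{KS} found all linear relations between the Hodge and Chern numbers of compact K\"ahler manifolds, and Stelzig \cite{St} solved the corresponding problem without the K\"ahler hypothesis. Put $\chi_p=\sum_q(-1)^qh^{p,q}$ and $\chi=\sum_k(-1)^kb_k$. On a compact complex manifold of dimension $n$, the following identities are classical:
\begin{enumerate}
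\item[(a)] $h^{p,q}=h^{n-p,n-q}$ (Serre duality);
\item[(b)] $b_k=b_{2n-k}$ (Poincar\'e duality);
\item[(c)] $b_k=\sum_{p+q=k}h^{p,q}$, provided that $n\leq 2$;
\item[(d)] $\chi_p=td_p$, a universal combination of Chern numbers (Hirzebruch--Riemann--Roch);
\item[(e)] $\sum_p(-1)^p\chi_p=\chi$;
\item[(f)] $h^{0,0}=b_0$.
\end{enumerate}
The main theorem of \cite{St} says that this list is complete. In a $\Z$-linear combination of these invariants, we allow the Chern part to be any rational combination of Chern numbers which is integer valued on all manifolds, such as $td_p$.

\begin{thmintro}[Stelzig]\label{A}
Let $f$ be a $\Z$-linear combination of Hodge, Betti and Chern numbers in dimension $n$.
\begin{enumerate}
\item If $f$ vanishes on all compact complex $n$-folds, it is an integral combination of {\rm(a)--(f)}.
\item If $f$ vanishes modulo $m$ on all compact complex $n$-folds, then modulo $m$ it is the sum of an integral combination of {\rm(a)--(f)} and a universal congruence between Chern numbers alone.
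\end{enumerate}
\end{thmintro}

The statement in \cite{St} also lists the evenness of $b_n$ for odd $n$, which follows from (a), (b) and (e). Two companion results describe the invariant combinations. In both, combinations are identified if they take the same values on all manifolds.

\begin{thmintro}[Stelzig]\label{B}
The bimeromorphic invariants among the $\Z$-linear combinations of Hodge and Chern numbers are exactly the combinations of the $h^{p,0}$ and $h^{0,q}$. The same holds modulo any integer $m$.
\end{thmintro}

\begin{thmintro}[Stelzig]\label{C}
For a rational linear combination $f$ of Hodge and Chern numbers in dimension $n\geq3$, the following are equivalent:
\begin{enumerate}
\item $f$ is invariant under homeomorphisms;
\item $f$ is invariant under diffeomorphisms;
\item $f$ is a combination of $h^{0,0}$ and $\chi$;
\item $f$ is a combination of Betti numbers.
\end{enumerate}
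They remain equivalent if the maps in 1 and 2 are required to preserve the orientation and the Pontryagin numbers are admitted in 3 and 4.
\end{thmintro}

The proof of Theorem \ref{A} in \cite{St}, the only earlier one we know of, starts from van Dobben de Bruyn's presentations of the formal Hodge and de Rham rings \cite{vDdB} and realizes generators by nilmanifolds. This requires a comparison theorem for their Dolbeault cohomology and Nakamura's calculations for deformations of the Iwasawa manifold \cite{Na}. For the congruences it also requires two strongly non-nilpotent complex structures in real dimension $8$, whose cohomology was found by computer.\medskip

Our proof, which is complete at the end of Section \ref{sec: relations}, needs none of these inputs. It rests on two observations. First, multiplication by the Hodge polynomials of curves acts on a suitable basis like the moves of a bishop on a chessboard. Since a bishop reaches every square of its colour, one Hopf manifold in each dimension suffices, and no ring presentation is needed. Second, the Calabi--Eckmann manifolds $S^3\times S^{2n-3}$ and a single threefold account for all differences between Hodge and Betti numbers. In particular, $S^3\times S^5$ replaces the computer calculation.\medskip

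Sections \ref{sec: bimero} and \ref{sec: top} deduce Theorems \ref{B} and \ref{C}. Like the proofs in \cite{St}, they rely on results about Chern numbers alone, due to Milnor and to Kotschick \cite{Ko}. The remaining part of the argument for Theorem \ref{C} works over $\Z$, which settles a construction problem posed in \cite{St} (Remark \ref{rem: problem}). The second half of \cite{St}, on other cohomology theories, is not treated here.\medskip

From \cite{KS} we take the use of formal combinations of manifolds, the multipliers in (\ref{eq: ABC}) below, and the idea of realizing the kernel of the $\chi_p$ by manifolds with vanishing Chern numbers. The treatment of Betti numbers through the Fr\"olicher defect follows \cite{vDdB} and \cite{St}. The facts in Section \ref{sec: prelim} are known, see \cite{Bo}, \cite{Ho}, \cite{Na}, but we prove them in full.\medskip

\textbf{Notations and conventions:} Manifolds are compact and $n\geq1$. We write $\CM_n$ for the group of formal $\Z$-linear combinations of complex $n$-folds. The polynomials $h=\sum h^{p,q}x^py^q$ and $b=\sum b_kt^k$ and the vector $c$ of Chern numbers extend linearly to $\CM_n$, and we set $\cC_n=c(\CM_n)$. The \textbf{Fr\"olicher defect} is
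\[
\delta=h(t,t)-b(t).
\]
Both $h$ and $b$ are multiplicative by the K\"unneth formula. With $E=\C/\Z[i]$, we have
\begin{equation}\label{eq: ABC}
h(\CP^1)=1+xy,\qquad h(E-\CP^1)=x+y,\qquad h(\CP^1\times\CP^1-\CP^2)=xy.
\end{equation}
Wedge products are written by juxtaposition.

\section{Preliminaries: Elliptic bundles}\label{sec: prelim}

Let $B$ be a product of projective spaces and complex tori, of dimension $n-1$. Inside the algebra $A_B$ of complex valued forms, let $R$ be the subalgebra generated by the Fubini--Study forms and the constant forms of the factors. It consists of closed forms and maps isomorphically onto both the de Rham and the Dolbeault cohomology of $B$. Fubini--Study forms are normalized to have integral $1$ over a line.

\begin{definition}
An \textbf{elliptic bundle} is a smooth principal $\C/\Gamma$-bundle $\pi:X\to B$, for a lattice $\Gamma\subset\C$, with a connection form $\theta$ whose curvature $F=d\theta$ lies in $R^{2,0}\oplus R^{1,1}$. We give $X$ the complex structure whose $(1,0)$-forms are spanned by $\theta$ and those of $B$.
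\end{definition}

This structure is integrable because $F^{0,2}=0$. Every $F\in R^{2,0}\oplus R^{1,1}$ with periods in $\Gamma$ occurs, on a fibre product of two circle bundles. The product of an elliptic bundle with $E$ or a projective space is again an elliptic bundle.

\begin{lem}\label{lem: model}
An elliptic bundle $X$ satisfies $c(X)=0$, and the subalgebra $R\otimes\Lambda(\theta,\bar\theta)\subseteq A_X$ computes its de Rham and Dolbeault cohomology.
\end{lem}

\begin{proof}
As a smooth complex bundle, $TX\cong\pi^*TB\oplus\C$. So every Chern monomial of top degree is pulled back from $H^{2n}(B)=0$.

The group $\C/\Gamma$ acts by biholomorphisms, and the invariant forms are $A_B\otimes\Lambda(\theta,\bar\theta)$. Filtering by the degree in $\theta,\bar\theta$ shows that replacing $A_B$ by $R$ changes neither cohomology. By averaging, it remains to see that $\C/\Gamma$ acts trivially on the two cohomologies of $X$. For de Rham cohomology this is homotopy invariance. Dolbeault cohomology is finite dimensional, hence a sum of characters. Let $w$ be the coordinate on $\C$ and $V$ the vector field of type $(0,1)$ on $X$ induced by $\partial/\partial\bar w$. The Lie derivative $L_V$ preserves bidegrees, so Cartan's formula reduces to $L_V=\delbar\iota_V+\iota_V\delbar$, and $L_V$ acts by zero on Dolbeault cohomology. Each character that occurs is therefore a holomorphic function on $\C/\Gamma$, and so is trivial.
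\end{proof}

For $0\leq p\leq n$ and $0\leq q\leq n-1$, put
\[
e^n_{p,q}=(1+y)(x^py^q+x^{n-p}y^{n-1-q}).
\]

\begin{cor}\label{cor: formula}
If $F$ has type $(1,1)$, then $h(X)=\sum_{p,q}\dim(R/FR)^{p,q}\cdot e^n_{p,q}$.
\end{cor}

\begin{proof}
Since $\delbar\theta=F$ and $\delbar\bar\theta=0$, the Dolbeault cohomology is $(R/FR\oplus\theta\ker F)\otimes\Lambda(\bar\theta)$, where $F$ acts on $R$ by multiplication. By Poincar\'e duality in $R$, the space $(\ker F)^{n-1-p,n-1-q}$ is dual to $(R/FR)^{p,q}$.
\end{proof}

\begin{ex}[Hopf and Calabi--Eckmann manifolds \cite{CE}]\label{ex: CE}
Let $B=\CP^u\times\CP^v$ with $u\leq v$ and $u+v=n-1$, and let $F=\alpha+i\beta$ for the two Fubini--Study forms $\alpha,\beta$. Then $X=S^{2u+1}\times S^{2v+1}$ and $R/FR=\C[\alpha]/(\alpha^{u+1})$. For $u=0$ we get $H_n=S^1\times S^{2n-1}$, with
\[
h(H_n)=e^n_{0,0},\qquad \delta(H_n)=0.
\]
For $u=1$ and $n\geq3$ we get $M_n=S^3\times S^{2n-3}$, with $h(M_n)=e^n_{0,0}+e^n_{1,1}$ and hence
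\[
\delta(M_n)=(1+t)(1+t^2)(1+t^{2n-3})-(1+t^3)(1+t^{2n-3})=(1+t)(t+t^{2n-2}).
\]
\end{ex}

\begin{ex}[A threefold]\label{ex: N}
On $B=E^2$ write $\varphi=dz_1$ and $\psi=dz_2$. Let $N$ be an elliptic bundle with $\Gamma=\Z[i]$ and $F=\varphi(\psi+\bar\varphi)$, so that
\[
d\theta=\varphi(\psi+\bar\varphi),\quad d\bar\theta=\bar\varphi(\bar\psi+\varphi),\qquad \delbar\theta=\varphi\bar\varphi,\quad \delbar\bar\theta=\bar\varphi\bar\psi.
\]
The algebra of Lemma \ref{lem: model} has dimensions $1,6,15$ in degrees $0,1,2$. In these degrees, either differential $D\in\{d,\delbar\}$ has ranks $0$, $2$ and $1+r$, where the $1$ comes from $\theta\bar\theta$ and $r=\dim(D\theta\cdot R^1+D\bar\theta\cdot R^1)$. So the cohomology has dimensions $1$, $4$ and $12-r$. For $d$, the four displayed factors form a basis of $R^1$, so $r=4$. For $\delbar$, the space in question is $\bar\varphi R^2$, so $r=3$. Thus $\delta(N)\equiv t^2$ modulo $t^3$, and (a), (b), (e) determine the other coefficients:
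\[
\delta(N)=t^2+2t^3+t^4=(1+t)(t^2+t^3).
\]
\end{ex}

\section{Linear relations and congruences}\label{sec: relations}

In this section we prove Theorem \ref{A}. We first realize all Hodge polynomials with vanishing $\chi_p$, then all Fr\"olicher defects.

\begin{definition}
Let $\cK_n$ be the group of integral polynomials $h=\sum_{p,q=0}^nh^{p,q}x^py^q$ with $h^{p,q}=h^{n-p,n-q}$ and $h(x,-1)=0$. Let $\cF_n$ be the group of integral polynomials $\delta=\sum_{k=0}^{2n}\delta_kt^k$ with $\delta_k=\delta_{2n-k}$ and $\delta(0)=\delta(-1)=0$.
\end{definition}

\begin{lem}\label{lem: Hodge}
The group $\cK_n$ is generated by the Hodge polynomials of the $n$-dimensional products $(\CP^1)^i\times E^j\times H_k$ with $k\geq1$. These have $c=0$ and $\delta=0$.
\end{lem}

\begin{proof}
The products are elliptic bundles and their factors have $\delta=0$. This proves the second claim, and by (a) and (d) their Hodge polynomials lie in $\cK_n$.

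Regard $\{0,\dots,n\}\times\{0,\dots,n-1\}$ as a chessboard, on which $(p,q)$ is white if $p+q$ is even. Division by $1+y$ identifies $\cK_n$ with the integral polynomials supported on the board and symmetric under $(p,q)\mapsto(n-p,n-1-q)$. This symmetry exchanges the colours, so the $e^n_{p,q}$ with $(p,q)$ white form a basis of $\cK_n$.

For $n=1$ the only basis element is $h(H_1)$. For $n\geq 2$ and $0\leq p\leq n-1$, $0\leq q\leq n-2$, we have
\begin{equation}\label{eq: bishop}
(1+xy)\,e^{n-1}_{p,q}=e^n_{p,q}+e^n_{p+1,q+1},\qquad (x+y)\,e^{n-1}_{p,q}=e^n_{p+1,q}+e^n_{p,q+1}.
\end{equation}
By induction and (\ref{eq: ABC}), the group generated by our products contains the sum of the basis elements on any two diagonally adjacent white squares. It also contains $e^n_{0,0}=h(H_n)$. As a bishop can travel from $(0,0)$ to every white square, it contains the whole basis.
\end{proof}

\begin{lem}\label{lem: defect}
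For $n\geq3$, the group $\cF_n$ is generated by the defects of $(\CP^1)^{n-3}\times N$ and of $(\CP^1)^{n-k}\times M_k$ for $3\leq k\leq n$. These manifolds have $c=0$.
\end{lem}

\begin{proof}
The manifolds are elliptic bundles, and all defects lie in $\cF_n$ by (a), (b), (e) and (f). Division by $1+t$ shows as before that $\cF_n$ has the basis
\[
g^n_k=(1+t)(t^k+t^{2n-1-k}),\qquad k=1,3,\dots,2n-3.
\]
Examples \ref{ex: CE} and \ref{ex: N} give $g^n_1=\delta(M_n)$ and $g^3_3=\delta(N)$, which settles $n=3$. The general case follows by induction from $\delta(\CP^1\times X)=(1+t^2)\delta(X)$ and
\[
(1+t^2)\,g^{n-1}_k=g^n_k+g^n_{k+2},\qquad k=1,3,\dots,2n-5.\qedhere
\]
\end{proof}

Call $(h,b,c)$ a \textbf{solution} if it consists of integers $h^{p,q}$ $(0\leq p,q\leq n)$, integers $b_k$ $(0\leq k\leq 2n)$ and a vector $c\in\cC_n$ which together satisfy (a)--(f).

\begin{thm}\label{thm: solutions}
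Every solution equals $(h(Z),b(Z),c(Z))$ for some $Z\in\CM_n$.
\end{thm}

\begin{proof}
We reduce a solution to zero by subtracting invariants of manifolds. By the definition of $\cC_n$, we can first achieve $c=0$. The defect $\delta=h(t,t)-b(t)$ lies in $\cF_n$, and it vanishes for $n\leq2$ by (c). By Lemma \ref{lem: defect} we can achieve $\delta=0$, keeping $c=0$. Now $h\in\cK_n$ by (a) and (d). By Lemma \ref{lem: Hodge} we can achieve $h=0$, keeping $c=0$ and $\delta=0$. Then also $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We treat part 1 as the case $m=0$. The system (a)--(f) can be solved by successively eliminating variables that occur with coefficient $\pm1$. Use (a) and (b) to eliminate the $h^{p,q}$ with $(p,q)$ lexicographically greater than $(n/2,n/2)$ and the $b_k$ with $k>n$. Use (d) for $p\leq n/2$ to eliminate $h^{p,p}$. The other cases of (d) then hold automatically, since $\chi_{n-p}=(-1)^n\chi_p$ by (a), and hence $td_{n-p}=(-1)^ntd_p$ on $\cC_n$. Finally, if $n\geq3$, use (f) and (e) to eliminate $b_0$ and $b_n$. If $n\leq2$, use (c), which implies (e) and (f), to eliminate $b_0,\dots,b_n$.

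Thus, up to an integral combination of (a)--(f), we have $f=\lambda+\gamma$, where $\lambda$ involves only the remaining Hodge and Betti numbers and $\gamma$ only Chern numbers. In a solution, these remaining numbers and $c\in\cC_n$ can be prescribed freely. By Theorem \ref{thm: solutions}, $f$ vanishes modulo $m$ on all solutions. So the coefficients of $\lambda$ vanish modulo $m$, and $\gamma$ is a universal congruence. If $m=0$, then $\gamma=0$, because the Chern numbers are linearly independent on products of projective spaces \cite[Thm. 16.7]{MS}.
\end{proof}

\section{Bimeromorphic invariance}\label{sec: bimero}

It is classical that the $h^{p,0}$ and $h^{0,q}$ are bimeromorphic invariants, see \cite{Ue}. For the converse we use Milnor's theorem that the complex bordism ring is generated by projective spaces and smooth hypersurfaces of bidegree $(1,1)$ in $\CP^i\times\CP^j$, see \cite[Ch. VII]{Sto}. These varieties are rational, so $\cC_n$ is generated by the Chern vectors of smooth rational varieties (compare \cite[Thm. 13]{KS}).

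\begin{lem}\label{lem: bimero}
If $Z\in\CM_n$ and $xy$ divides $h(Z)$, then $Z$ has the Hodge and Chern numbers of an integral combination of differences of bimeromorphic manifolds.
\end{lem}

\begin{proof}
Write $c(Z)=\sum a_ic(Y_i)$ with $a_i\in\Z$ and $Y_i$ rational. Since $td_0(Y_i)=1$, we have $\sum a_i=td_0(Z)=\chi_0(Z)=0$. After subtracting $\sum a_i(Y_i-\CP^n)$, we may therefore assume $c(Z)=0$. Then $h(Z)$ lies in $\cK_n$ and is still divisible by $xy$. For $n\leq2$ this forces $h(Z)=0$. For $n\geq3$, symmetry gives $h(Z)/xy\in\cK_{n-2}$, so by Lemma \ref{lem: Hodge} this quotient is $h(W)$ for a combination $W$ of elliptic bundles. Now $Z$ has the Hodge and Chern numbers of $(\CP^1\times\CP^1-\CP^2)\times W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{lem: bimero}, an invariant combination with values in $\Z$ or $\Z/m$ factors through the image of $h(\CM_n)$ in $\Z[x,y]/(xy)$. By Lemma \ref{lem: Hodge}, this image contains
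\[
h(\CP^n)\equiv1,\quad e^n_{p,0}\equiv x^p,\quad e^n_{0,q}\equiv y^q+y^{q+1},\quad e^n_{0,n-1}\equiv y^{n-1}+y^n+x^n
\]
for $0<p<n$ and $0\leq q<n-1$. In view of $h^{n,0}=h^{0,n}$, it is therefore free on $1$, $x^n+y^n$ and the $x^p,y^p$ with $0<p<n$. The coordinates in this basis are among the $h^{p,0}$ and $h^{0,q}$.
\end{proof}

\section{Topological invariance}\label{sec: top}

To prove Theorem \ref{C}, we repeat the bishop argument with the corner $(0,0)$ removed. Let $\cK_n^0\subset\cK_n$ be the subgroup defined by $h^{0,0}=0$. Its basis consists of the $e^n_{p,q}$ with $(p,q)\neq(0,0)$ white. Let $\cD_n\subseteq\cK^0_n$ be generated by the differences $h(X)-h(Y)$, where $c(X)=c(Y)=0$ and there is an orientation preserving diffeomorphism $X\to Y$. Both conditions persist under products with a fixed manifold, so $\bigoplus\cD_n$ is stable under the three multipliers in (\ref{eq: ABC}).

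\begin{lem}\label{lem: three}
We have $\cD_3=\cK_3^0$.
\end{lem}

\begin{proof}
By symmetry, the basis of $\cK_3^0$ can be written as $e^3_{0,1},e^3_{1,0},e^3_{1,1},e^3_{2,0},e^3_{3,0}$. In this basis the map
\[
\nu=(h^{0,1},h^{1,0},h^{1,1},h^{2,0},h^{3,0}):\cK^0_3\longrightarrow\Z^5
\]
is unitriangular. So it suffices to show $\nu(\cD_3)=\Z^5$.

The Iwasawa manifold is the elliptic bundle over $E^2$ with $d\theta=\varphi\psi$. Each coframe $(\varphi',\psi',\theta')$ below changes the linear complex structures of base and fibre, and makes the same oriented smooth manifold into an elliptic bundle. (Such structures are studied in \cite{Na}, \cite{COUV}.)
\[
\begin{array}{cllccc}
\toprule
&(\varphi',\psi',\theta')&d\theta'&\varepsilon&\rho&\nu\\
\midrule
X_1&(\varphi,\ \psi,\ \theta)&\varphi'\psi'&1&0&(2,3,6,3,1)\\
X_2&(\varphi,\ \psi-\bar\varphi,\ \theta)&\varphi'\psi'+\varphi'\bar\varphi'&1&1&(2,2,5,2,1)\\
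X_3&(2\varphi+\bar\varphi,\ 2\psi+\bar\psi,\ 4\theta-\bar\theta)&\frac13(5\varphi'\psi'-2\varphi'\bar\psi'-2\bar\varphi'\psi')&1&2&(2,2,5,1,1)\\
X_4&(\bar\varphi,\ \psi,\ \bar\theta)&\varphi'\bar\psi'&0&1&(3,2,6,2,1)\\
X_5&(\bar\varphi,\ \psi,\ 2\bar\theta+\theta)&2\varphi'\bar\psi'+\bar\varphi'\psi'&0&2&(3,2,5,1,1)\\
\bottomrule
\end{array}
\]
Here $\varepsilon\in\{0,1\}$ records whether $d\theta'$ has a nonzero $(2,0)$-part, and $\rho$ is the rank of the $2\times2$ matrix of its $(1,1)$-part. To obtain the last column, consider the algebra of Lemma \ref{lem: model} in the five bidegrees of $\nu$. It has dimensions $3,3,9,3,1$, and on these spaces $\delbar$ has ranks
\[
\varepsilon,\quad \min(1,\rho),\quad 1+\max(2\varepsilon,\rho),\quad \rho,\quad 0.
\]
In the middle entry, $\theta'\bar\theta'$ contributes $1$, while $\bar\theta'R^{1,0}$ and $\theta'R^{0,1}$ map to the plane $R^{1,2}$ with ranks $2\varepsilon$ and $\rho$. The differences $X_2-X_3$, $X_4-X_5$, $X_1-X_2$ and $X_5-X_3$ now show that $\nu(\cD_3)\supseteq\Z^4\times0$.

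For the last coordinate we use the construction of Blanchard \cite{Bl} and Sommese \cite{So}. Take a line bundle $L$ of degree $2$ on $E$ and holomorphic sections $s_0,s_1$ without common zero. For $(u,v)\in\C^2$, the holomorphic section
\[
(us_0+vs_1,\ \bar us_1-\bar vs_0)
\]
of $L\oplus L$ has squared norm $(|u|^2+|v|^2)(|s_0|^2+|s_1|^2)$ for any Hermitian metric on $L$. These sections therefore trivialize $L\oplus L$ as a real bundle. Dividing by those with $u,v\in\Z[i]$ gives a threefold $\pi:Y\to E$ diffeomorphic to $E^3$. After a reflection of $E^3$ if necessary, the diffeomorphism preserves the orientation. The bundle $TY$ is an extension of $\pi^*TE$ by $\pi^*(L\oplus L)$, so $c(Y)=0$ and $K_Y=\pi^*L^{-2}$. Hence $h^{3,0}(Y)=0$, whereas $h^{3,0}(E^3)=1$.
\end{proof}

\begin{thm}\label{thm: diffeo}
For all $n\geq3$ we have $\cD_n=\cK_n^0$.
\end{thm}

\begin{proof}
We use induction on $n$, starting from Lemma \ref{lem: three}. Let $n\geq4$. We first show $e^n_{2,2}\in\cD_n$. For $n\geq5$ this follows from $e^n_{2,2}=xy\,e^{n-2}_{1,1}$. For $n=4$, take an elliptic bundle $X$ over $\CP^1\times E^2$ with $F=\alpha+\varphi\bar\psi$. Replacing $\theta$ by $2\theta+\bar\theta$ gives an elliptic bundle $X'$ on the same oriented manifold, with $F'=3\alpha+2\varphi\bar\psi+\bar\varphi\psi$. Write $R=S[\alpha]/(\alpha^2)$, where $S$ denotes the constant forms on $E^2$. The square of $\varphi\bar\psi$ is zero, while that of $2\varphi\bar\psi+\bar\varphi\psi$ spans $S^{2,2}$. Eliminating $\alpha$ gives $R/FR=S$ and $R/F'R=S/S^{2,2}$, so $h(X)-h(X')=e^4_{2,2}$ by Corollary \ref{cor: formula}.

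By induction, the sums in (\ref{eq: bishop}) lie in $\cD_n$ unless $(p,q)$ is $(0,0)$ or $(n-1,n-2)$. Thus only two steps between white squares are unavailable. One leads into the dead end $(0,0)$. The other joins $(n,n-2)$ to $(n-1,n-1)$, and can be replaced by the detour through $(n-1,n-3)$ and $(n-2,n-2)$. Starting at $(2,2)$, the bishop therefore still reaches every white square other than $(0,0)$.
\end{proof}

\begin{rem}\label{rem: problem}
A problem in \cite[Section 11]{St} asks for integral combinations of differences of homeomorphic fourfolds with the Hodge polynomials
\[
x^2y(1+y)^2,\qquad x^2(1+y)^2(1+y^2),\qquad xy^2-x^2y+x^3y^2-x^2y^3.
\]
The first two lie in $\cK_4^0=\cD_4$, and so does the sum of the third and $xy(x-y)^2$. By \cite[proof of Thm. 10]{KS}, $(x-y)^2$ is an integral combination of differences of homeomorphic surfaces. Hence all three are realized.
\end{rem}

Finally, we recall Kotschick's theorem \cite[Thms. 1, 2]{Ko}. Let $\gamma$ be a rational combination of Chern numbers in dimension $n\geq3$. If $\gamma$ is invariant under orientation preserving diffeomorphisms of smooth projective varieties, it is a combination of $c_n=\chi$ and the Pontryagin numbers. If it is invariant under all their diffeomorphisms, it is a multiple of $\chi$.

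\begin{proof}[Proof of Theorem \ref{C}]
The implications $3\Rightarrow4\Rightarrow1\Rightarrow2$ are clear, using in the oriented case the topological invariance of rational Pontryagin classes \cite{No}. Assume 2, in either version. Then the Hodge part of $f$ vanishes on $\cD_n=\cK_n^0$. Among the integral polynomials satisfying (a), this group is the common kernel of $h^{0,0}$ and the $\chi_p$, so the Hodge part of $f$ is a rational combination of these. By (d) we can write $f=a\,h^{0,0}+\gamma$, where $\gamma$ involves only Chern numbers. Now $\gamma$ has the same invariance as $f$, and Kotschick's theorem gives 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} A. Blanchard, Sur les vari\'et\'es analytiques complexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 73 (1956), 157--202.

\bibitem{Bo} A. Borel, A spectral sequence for complex analytic bundles, Appendix Two in F. Hirzebruch, \emph{Topological Methods in Algebraic Geometry}, 3rd ed., Springer, 1966.

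\bibitem{CE} E. Calabi and B. Eckmann, A class of compact, complex manifolds which are not algebraic, \emph{Ann. of Math.} 58 (1953), 494--500.

\bibitem{COUV} M. Ceballos, A. Otal, L. Ugarte and R. Villacampa, Invariant complex structures on 6-nilmanifolds: classification, Fr\"olicher spectral sequence and special Hermitian metrics, \emph{J. Geom. Anal.} 26 (2016), 252--286.

\bibitem{vDdB} R. van Dobben de Bruyn, The Hodge ring of varieties in positive characteristic, \emph{Algebra Number Theory} 15 (2021); arXiv:2001.02787.

\bibitem{Ho} T. H\"ofer, Remarks on torus principal bundles, \emph{J. Math. Kyoto Univ.} 33 (1993), 227--259.

\bibitem{Ko} D. Kotschick, Topologically invariant Chern numbers of projective varieties, \emph{Adv. Math.} 229 (2012), 1300--1312; arXiv:0903.1587.

\bibitem{KS} D. Kotschick and S. Schreieder, The Hodge ring of K\"ahler manifolds, \emph{Compos. Math.} 149 (2013), 637--657; arXiv:1202.2676.

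\bibitem{MS} J. Milnor and J. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

\bibitem{Na} I. Nakamura, Complex parallelisable manifolds and their small deformations, \emph{J. Differential Geom.} 10 (1975), 85--112.

\bibitem{No} S. P. Novikov, Topological invariance of rational classes of Pontrjagin, \emph{Dokl. Akad. Nauk SSSR} 163 (1965), 298--300.

\bibitem{So} A. J. Sommese, Quaternionic manifolds, \emph{Math. Ann.} 212 (1975), 191--214.

\bibitem{St} J. Stelzig, On linear combinations of cohomological invariants of compact complex manifolds, \emph{Adv. Math.} 407 (2022); arXiv:2103.08419.

\bibitem{Sto} R. E. Stong, \emph{Notes on Cobordism Theory}, Princeton University Press, 1968.

\bibitem{Ue} K. Ueno, \emph{Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. 439, Springer, 1975.

\end{thebibliography}

\end{document}
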